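\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sol}{\mathfrak{S}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonregular commuting Hamiltonians: a short proof]
{Weak KAM solutions and Aubry sets of nonregular commuting Hamiltonians:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini and Zavidovique proved that two continuous, strictly convex and
superlinear Hamiltonians on the torus have the same weak KAM solutions and the
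same Aubry set whenever their Lax--Oleinik semigroups commute. We give a short
proof of this theorem. Equality of the solutions is obtained by averaging in
time and applying an elementary comparison argument. Equality of the Peierls
barriers, and hence of the Aubry sets, then follows from the order properties of
the semigroups. The proof needs no minimizing curves, no differentiability on the
Aubry set, no common fixed point theorem and no convergence theorem for the
Lax--Oleinik semigroup.
\end{abstract}
\maketitle

\section{Introduction}

Weak KAM theory describes the action--minimizing sets of Mather \cite{Mather}
through the viscosity solutions of a stationary Hamilton--Jacobi equation. It was
created by Fathi \cite{Fa97} for Tonelli Hamiltonians. Fathi and Siconolfi
\cite{FS} later showed that its central objects, the critical solutions and the
Aubry set, can still be studied when the Hamiltonian is only continuous and
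generates no flow.

The notion of Hamiltonians in involution also survives the loss of regularity.
Given $H$ and $G$, consider the multi--time system
\begin{equation}\label{eq multi}
\partial_t w+H(x,D_xw)=0,\qquad \partial_s w+G(x,D_xw)=0,\qquad w(0,0,\cdot)=u.
\end{equation}
It was solved by Lions and Rochet \cite{LR} for Hamiltonians independent of $x$,
and by Barles and Tourin \cite{BT} for convex $C^1$ Hamiltonians with vanishing
Poisson bracket; see \cite{Jin} for a recent extension to contact Hamiltonians.
Solvability of \eqref{eq multi} for all Lipschitz data $u$ means that the
Lax--Oleinik semigroups of $H$ and $G$ commute. This last property involves no
derivative of $H$ or $G$, and serves as the definition of commutation.

Zavidovique \cite{Za} and, independently, Cui and Li \cite{CL} found that
commuting Tonelli Hamiltonians share their main weak KAM objects. The proof in
\cite{Za} relies on the Hamiltonian flows and on the symplectic invariance of the
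Mather set. Davini and Zavidovique then removed all smoothness assumptions
\cite[Theorem 1.1]{DZ}:

\begin{theorem}\label{teo main}
Assume that $H,G:\T^N\times\R^N\to\R$ are continuous, are strictly convex and
superlinear in the second variable, and commute. Then their weak KAM solutions
coincide, and so do their Aubry sets.
\end{theorem}

To our knowledge, theirs is the only proof available in this generality. It
begins by covering the Aubry set of $G$ with static curves, and by showing that
all critical subsolutions of $G$ are differentiable, with the same gradient,
almost everywhere along these curves. This yields a dense subset of the Aubry
set, which is a uniqueness set. A common solution is produced by DeMarr's fixed
point theorem \cite{DeM}. Semiconcavity in time and three lemmas of nonsmooth
analysis then allow one to evaluate the evolution equation of $H$ at the points
of that subset. Finally, the Aubry sets are identified by means of the large time
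convergence theorem of \cite{BS,DS}.

The purpose of this paper is to prove Theorem \ref{teo main} without any of these
steps. Normalize both critical values to zero and let $u$ be a critical solution
for $G$. As observed in \cite{Za}, its evolution $u^t$ under the semigroup of $H$
consists of critical solutions for $G$. We compare the difference quotients
$r_t=(u^t-u)/t$ at two times $t$ and $s$. Where $r_t\neq r_s$, the evolution
equation forces the gradients of the functions $u^\tau$ to vary with $\tau$, so
that a time average of these functions is a strict subsolution for $G$. By
comparison, this cannot happen at all the maximum points of $|u^t-u|$. It follows
that
\[
\frac{\|u^t-u\|_\infty}{t}\qquad\hbox{does not depend on $t>0$.}
\]
Since the $u^t$ are uniformly bounded, $u^t=u$. Only almost everywhere derivatives
occur, which is why the continuous case is no harder than the smooth one. The
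equality of the Aubry sets takes a few more lines, and comes together with that
of the Peierls barriers, also proved in \cite{DZ}.

Several ingredients are borrowed. The idea of deducing from the evolution
equation that $u^t$ does not move where its gradient is rigid is due to
\cite{DZ}, and Proposition \ref{prop rigidity} below can be read as an averaged
form of it. It is a standard remark, used for instance in \cite{Be}, that the
midpoint of two subsolutions is strict where their gradients differ. Lemma
\ref{lemma comparison} is a variant of the classical comparison argument by
convex combination, see Ishii \cite{Is87}, carried out by smoothing as in
\cite{DFIZ}. The passage to the limit in the proof of Theorem \ref{teo aubry} is
modelled on \cite{DZ}, but we apply it to a monotone orbit, whose convergence is
elementary. Our contribution is the time averaging argument and the resulting
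shortcut. The differentiability theorem and the common strict subsolutions of
\cite{DZ} are separate results, which we neither use nor reprove.\smallskip

Section \ref{sez prelim} fixes the notation and states the three classical facts
on viscosity solutions that we take from the literature. Section \ref{sez wkam}
defines the weak KAM objects and lists their basic properties, which are checked
in Appendix \ref{appendix}. The averaging argument is in Section
\ref{sez rigidity}, and Theorem \ref{teo main} is proved in Section
\ref{sez commuting}.

\section{Preliminaries}\label{sez prelim}

\subsection{Notations and standing assumptions}
We write $\T^N=\R^N/\Z^N$, $\Lip(\T^N)$ for the space of real Lipschitz functions
on $\T^N$, and $\|\cdot\|_\infty$ for the supremum norm. A {\em convex
Hamiltonian} is a function $H:\T^N\times\R^N\to\R$ such that\smallskip
\begin{itemize}
\item[(H1)] $H$ is continuous;\smallskip
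\item[(H2)] $H(x,\cdot)$ is convex for every $x$;\smallskip
\item[(H3)] $H(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$.\smallskip
\end{itemize}
It is called {\em strictly convex} if every $H(x,\cdot)$ is strictly convex. Its
Lagrangian $L(x,q)=\sup_p\{\langle p,q\rangle-H(x,p)\}$ is continuous and bounded
below, and $H(x,p)=\sup_q\{\langle p,q\rangle-L(x,q)\}$.

\subsection{Hamilton--Jacobi equations}
Solutions and subsolutions are continuous and are understood in the viscosity
sense. In particular, a solution satisfies the equation at each point where it is
differentiable.

Let $H$ be a convex Hamiltonian. For $t>0$, let $h^t(y,x)$ be the infimum of
$\int_0^tL(\gamma,\dot\gamma)\,\dd\tau$ over the absolutely continuous curves with
$\gamma(0)=y$ and $\gamma(t)=x$. The {\em Lax--Oleinik semigroup} acts on bounded
functions by
\[
\S(0)u=u,\qquad \big(\S(t)u\big)(x)=\inf_{y\in\T^N}\big\{u(y)+h^t(y,x)\big\}.
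\]
Concatenating curves gives $\S(t)h^s(y,\cdot)=h^{t+s}(y,\cdot)$ and
$\S(t)\S(s)=\S(t+s)$. The formula also shows that $\S(t)$ preserves order and
commutes with the addition of constants, so it is nonexpansive for
$\|\cdot\|_\infty$. Exchanging two infima, we have
\begin{equation}\label{eq inf}
\S(t)\big(\inf_i u_i\big)=\inf_i\,\S(t)u_i
\end{equation}
for every family $(u_i)$ with a common lower bound.

We will use the following classical facts. For (a) and (b) see
\cite{Ba,Fa12,LPV} or \cite[Section 3]{DFIZ}; for (c) see \cite{Ba,DS,Is08}.

\begin{theorem}\label{teo classical}
Let $H$ be a convex Hamiltonian.
\begin{itemize}
\item[\em (a)] A function $u$ is a subsolution of $H(x,Du)=a$ in $\T^N$ if and
only if it is Lipschitz and $H(x,Du(x))\leqslant a$ almost everywhere.\smallskip
\item[\em (b)] The equation $H(x,Du)=a$ has a solution in $\T^N$ for exactly one
constant $a=c_H$, called the critical value.\smallskip
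\item[\em (c)] For $u\in\Lip(\T^N)$, the function $w(t,x)=(\S(t)u)(x)$ is
Lipschitz on $[0,+\infty)\times\T^N$, and it is the unique Lipschitz solution of
\begin{equation}\label{eq evo}
\partial_t w+H(x,D_xw)=0\qquad\hbox{in $(0,+\infty)\times\T^N$}
\end{equation}
with initial datum $u$. Every Lipschitz subsolution of \eqref{eq evo} with
initial datum $u$ lies below $w$.
\end{itemize}
\end{theorem}

\section{Weak KAM background}\label{sez wkam}

Let $H$ be a convex Hamiltonian. Replacing $H$ by $H-c_H$, we assume that
$c_H=0$. Solutions and subsolutions of $H(x,Du)=0$ are called {\em critical}, and
the critical solutions are the {\em weak KAM solutions} of $H$. For $y\in\T^N$,
the critical semidistance from $y$ is
\[
S_y(x)=\sup\{v(x)-v(y)\,:\,\hbox{$v$ is a critical subsolution}\}.
\]
As in \cite{FS,DZ}, the {\em Aubry set} and the {\em Peierls barrier} are
\[
\A=\{y\in\T^N:\hbox{$S_y$ is a critical solution}\},\qquad
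h(y,x)=\liminf_{t\to+\infty}h^t(y,x).
\]
The next statement is well known and does not require strict convexity. It is
derived from Theorem \ref{teo classical} in Appendix \ref{appendix}.

\begin{prop}\label{prop basic}
Let $u\in\Lip(\T^N)$ and $y\in\T^N$.
\begin{itemize}
\item[\em (i)] $u$ is a critical subsolution if and only if $u\leqslant\S(t)u$
for all $t$, and a critical solution if and only if $u=\S(t)u$ for all
$t$.\smallskip
\item[\em (ii)] The functions $\S(t)u$, $t\geqslant0$, are uniformly bounded, and
their infimum is a critical subsolution.\smallskip
\item[\em (iii)] $S_y$ is a critical subsolution. As $t\to+\infty$, $\S(t)S_y$
increases and converges uniformly to $h(y,\cdot)$, which is a critical
solution.\smallskip
\item[\em (iv)] $y\in\A$ if and only if $h(y,y)=0$.
\end{itemize}
\end{prop}

\section{A rigidity property of critical solutions}\label{sez rigidity}

In this section we show that a bounded solution of \eqref{eq evo} cannot move
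inside the set of critical solutions of a strictly convex Hamiltonian $G$. We
begin with a comparison lemma.

\begin{lemma}\label{lemma comparison}
Let $G$ be a convex Hamiltonian and let $u_1,u_2$ be solutions of $G(x,Du)=0$ in
$\T^N$. Let $v$ be Lipschitz and $g$ continuous on $\T^N$, with
\[
G\big(x,Dv(x)\big)\leqslant g(x)\qquad\hbox{for a.e. $x\in\T^N$.}
\]
Then $g\geqslant0$ at some maximum point of $|u_1-u_2|$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\|u_1-u_2\|_\infty=\max(u_1-u_2)$. For
$\lambda\in(0,1)$ set $\phi=(1-\lambda)u_1+\lambda v$. By convexity,
$G(x,D\phi)\leqslant\lambda g$ almost everywhere. Let $\phi_n$ be standard
mollifications of $\phi$. Jensen's inequality and the uniform continuity of $g$
and $G$ on compact sets give
\[
G\big(x,D\phi_n(x)\big)\leqslant\lambda g(x)+\delta_n\qquad\hbox{for all $x\in\T^N$,}
\]
with $\delta_n\to0$. At a maximum point $x_n$ of $\phi_n-u_2$ the left--hand side
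is nonnegative, because $u_2$ is a supersolution. An accumulation point
$x_\lambda$ of $(x_n)$ is therefore a maximum point of $\phi-u_2$ with
$g(x_\lambda)\geqslant0$. Any accumulation point of $x_\lambda$ as $\lambda\to0$
has the required properties.
\end{proof}

\begin{prop}\label{prop rigidity}
Let $G$ be a strictly convex Hamiltonian and let $H:\T^N\times\R^N\to\R$ be
continuous. Let $w$ be a Lipschitz function on $[0,+\infty)\times\T^N$ satisfying
\eqref{eq evo} almost everywhere. Assume that $u^t:=w(t,\cdot)$ is a solution of
$G(x,Du)=0$ for every $t\geqslant0$. Then $\|u^t-u^0\|_\infty/t$ does not depend
on $t>0$. In particular, if $w$ is bounded, then $u^t=u^0$ for all $t$.
\end{prop}

\begin{proof}
Fix $t,s,\eps>0$. The set
\[
K=\{(x,p,p')\,:\,G(x,p)\leqslant0,\ G(x,p')\leqslant0\}
\]
is compact, and $G\big(x,\frac{p+p'}{2}\big)\leqslant0$ on it. On the compact
subset of $K$ where $|H(x,p)-H(x,p')|\geqslant\eps$ we have $p\neq p'$, so by
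strict convexity $G\big(x,\frac{p+p'}{2}\big)$ is bounded above there by a
negative constant. Hence there is $C>0$ such that
\begin{equation}\label{eq strict}
|H(x,p)-H(x,p')|\leqslant\eps-C\,G\Big(x,\frac{p+p'}{2}\Big)\qquad\hbox{on $K$.}
\end{equation}

Consider the Lipschitz functions
\[
r_t=\frac{u^t-u^0}{t},\qquad r_s=\frac{u^s-u^0}{s},\qquad
v=\int_0^1\frac{u^{t\tau}+u^{s\tau}}{2}\,\dd\tau .
\]
By the theorems of Rademacher and Fubini, almost every $x$ has the following
property: for a.e. $\tau\in(0,1)$, the function $w$ is differentiable and
satisfies \eqref{eq evo} at $(t\tau,x)$ and at $(s\tau,x)$. Fix such an $x$ and
put $p(\tau)=Du^{t\tau}(x)$, $p'(\tau)=Du^{s\tau}(x)$. Then
$(x,p(\tau),p'(\tau))\in K$ for a.e. $\tau$. Integrating \eqref{eq evo} in time,
and differentiating $v$ by dominated convergence, we find
\[
r_s(x)-r_t(x)=\int_0^1\big(H(x,p)-H(x,p')\big)\,\dd\tau,\qquad
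Dv(x)=\int_0^1\frac{p+p'}{2}\,\dd\tau .
\]
Now \eqref{eq strict} and Jensen's inequality give
\[
|r_t(x)-r_s(x)|
\leqslant\eps-C\int_0^1G\Big(x,\frac{p+p'}{2}\Big)\,\dd\tau
\leqslant\eps-C\,G\big(x,Dv(x)\big).
\]

We can thus apply Lemma \ref{lemma comparison} to the solutions $u^t$ and $u^0$,
with $g=(\eps-|r_t-r_s|)/C$. It provides a maximum point $x_0$ of $|r_t|$ at which
$|r_t-r_s|\leqslant\eps$. Therefore
\[
\|r_t\|_\infty=|r_t(x_0)|\leqslant\|r_s\|_\infty+\eps .
\]
As $t$, $s$ and $\eps$ are arbitrary, $\|r_t\|_\infty$ is constant in $t$. If $w$
is bounded, letting $t\to+\infty$ shows that this constant is zero.
\end{proof}

\section{Commuting Hamiltonians}\label{sez commuting}

Let $H$ and $G$ be convex Hamiltonians. We denote by $\S_H$, $S^H_y$, $h_H$ and
$\A_H$ the objects attached to $H$, and by $\sol_H$ the set of its critical
solutions. The notation for $G$ is analogous.

\begin{definition}\label{def commute}
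The Hamiltonians $H$ and $G$ {\em commute} if
\[
\S_G(s)\,\S_H(t)\,u=\S_H(t)\,\S_G(s)\,u\qquad
\hbox{for all $s,t>0$ and $u\in\Lip(\T^N)$.}
\]
\end{definition}

In \cite{DZ} this identity is required for a larger class of initial data, so
every pair that commutes in their sense commutes in ours. Since
$\S_{H-c}(t)u=\S_H(t)u+ct$, we may and do assume that $c_H=c_G=0$.

\begin{theorem}\label{teo sol}
If $H$ and $G$ commute and $G$ is strictly convex, then $\sol_G\subseteq\sol_H$.
\end{theorem}

\begin{proof}
Let $u\in\sol_G$ and $u^t=\S_H(t)u$. For all $s,t\geqslant0$,
\[
\S_G(s)u^t=\S_H(t)\,\S_G(s)u=u^t,
\]
so $u^t\in\sol_G$ by Proposition \ref{prop basic}--(i). The function
$w(t,x)=u^t(x)$ is a Lipschitz solution of \eqref{eq evo}, and it is bounded by
Proposition \ref{prop basic}--(ii). Proposition \ref{prop rigidity} gives $u^t=u$
for all $t$, that is, $u\in\sol_H$.
\end{proof}

The passage from the solutions to the Aubry sets makes no use of strict
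convexity.

\begin{theorem}\label{teo aubry}
If $H$ and $G$ commute and $\sol_H=\sol_G$, then $h_H=h_G$ and $\A_H=\A_G$.
\end{theorem}

\begin{proof}
For $u\in\Lip(\T^N)$ set $Qu=\inf_{s\geqslant0}\S_G(s)u$. The map $Q$ is
nonexpansive and fixes every element of $\sol_G$. By \eqref{eq inf} and
Definition \ref{def commute}, it commutes with $\S_H(t)$.

Fix $y\in\T^N$. By Proposition \ref{prop basic}--(ii), $QS^H_y$ is a critical
subsolution for $G$. Its value at $y$ is at most $S^H_y(y)=0$. The definition of
$S_y^G$ and Proposition \ref{prop basic}--(iii) then give
\[
QS^H_y\leqslant S^G_y\leqslant h_G(y,\cdot).
\]
Both $h_H(y,\cdot)$ and $h_G(y,\cdot)$ belong to $\sol_H=\sol_G$, so they are
fixed by $Q$ and by $\S_H(t)$. Hence
\[
Q\,\S_H(t)S^H_y=\S_H(t)\,QS^H_y\leqslant\S_H(t)\,h_G(y,\cdot)=h_G(y,\cdot).
\]
As $t\to+\infty$, the left--hand side tends to $Qh_H(y,\cdot)=h_H(y,\cdot)$. Thus
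$h_H\leqslant h_G$, and equality holds by symmetry. The Aubry sets coincide by
Proposition \ref{prop basic}--(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo main}]
Theorem \ref{teo sol}, applied in both directions, gives $\sol_H=\sol_G$. Theorem
\ref{teo aubry} then gives $\A_H=\A_G$.
\end{proof}

\begin{remark}
Strict convexity was used only to obtain \eqref{eq strict}. If $(x,p,p')\in K$
and $G\big(x,\frac{p+p'}{2}\big)=0$, then the convex function $G(x,\cdot)$
vanishes on the whole segment $[p,p']$. So \eqref{eq strict}, and with it Theorem
\ref{teo sol}, holds as soon as $H(x,\cdot)$ is constant on every segment
contained in $\{G(x,\cdot)=c_G\}$. In particular, Theorem \ref{teo main} remains
true for convex Hamiltonians whose critical level sets contain no segment in any
fiber.

Some condition of this kind is necessary. The Hamiltonians $H(p)=|p|^2$ and
$G(p)=\max\{|p|^2-1,0\}$ commute, because their semigroups are
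inf--convolutions. However, $\sol_H$ consists of the constants, while $\sol_G$
contains every $1$--Lipschitz function.
\end{remark}

\appendix
\section{}\label{appendix}

For completeness, we include the standard arguments behind Proposition
\ref{prop basic}. Recall that $c_H=0$, and fix a critical solution $\bar u$, which
exists by Theorem \ref{teo classical}--(b).

\begin{proof}[Proof of Proposition \ref{prop basic}]
(i) The function $u$ is a critical solution (resp.\ subsolution) exactly when
$(t,x)\mapsto u(x)$ is a solution (resp.\ subsolution) of \eqref{eq evo}. By
Theorem \ref{teo classical}--(c), this proves the assertion on solutions and shows
that critical subsolutions satisfy $u\leqslant\S(t)u$. Conversely, this inequality
implies
\[
u(x)-u(x-tq)\leqslant\int_0^tL(x-\tau q,q)\,\dd\tau
\qquad\hbox{for all $x$, $q$ and $t>0$.}
\]
At a differentiability point $x$ we get $\langle Du(x),q\rangle\leqslant L(x,q)$
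for all $q$, that is, $H(x,Du(x))\leqslant0$. Theorem \ref{teo classical}--(a)
applies.\smallskip

(ii) We have $\|\S(t)u-\bar u\|_\infty\leqslant\|u-\bar u\|_\infty$ by (i) and
nonexpansiveness. The functions $\S(t)u$ are equi--Lipschitz by Theorem
\ref{teo classical}--(c), so their infimum $z$ is Lipschitz. By \eqref{eq inf},
$\S(s)z=\inf_{t\geqslant s}\S(t)u\geqslant z$, and we conclude by (i).\smallskip

(iii) Set $d=\inf_{t>0}h^t(y,\cdot)$. If $v$ is a critical subsolution, then
$v\leqslant\S(t)v\leqslant v(y)+h^t(y,\cdot)$ for all $t>0$. Hence
$\bar u-\bar u(y)\leqslant S_y\leqslant d$. In particular $d$ is bounded, and
$d(y)=0$ because $h^t(y,y)\leqslant tL(y,0)$. By \eqref{eq inf},
\begin{equation}\label{eq tail}
\S(t)d=\inf_{\tau>t}h^\tau(y,\cdot)\geqslant d .
\end{equation}
Taking $t=\mathrm{dist}(x,x')>0$ and a unit speed segment from $x'$ to $x$, we
obtain
\[
d(x)\leqslant d(x')+h^t(x',x)\leqslant
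d(x')+\mathrm{dist}(x,x')\max_{\T^N\times\{|q|\leqslant1\}}L .
\]
So $d$ is Lipschitz and, by (i), a critical subsolution. Since $d(y)=0$, we have
$d\leqslant S_y$, and thus $d=S_y$.

By \eqref{eq tail}, $\S(t)S_y$ increases to $h(y,\cdot)$. These functions are
uniformly bounded and equi--Lipschitz, so the convergence is uniform and the limit
is Lipschitz. The limit is fixed by each $\S(s)$, by nonexpansiveness, and is
therefore a critical solution.\smallskip

(iv) If $y\in\A$, then $h(y,\cdot)=\lim_t\S(t)S_y=S_y$, which vanishes at $y$. If
$h(y,y)=0$, then $h(y,\cdot)\leqslant S_y$ by the definition of $S_y$. The
opposite inequality holds by (iii), so $S_y=h(y,\cdot)$ is a critical solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G. Barles, {\em Solutions de viscosit\'e des \'equations de
Hamilton--Jacobi}, Math\'ematiques \& Applications 17, Springer, Paris, 1994.

\bibitem{BS} G. Barles and P. E. Souganidis, {\em On the large time behavior of
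solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BT} G. Barles and A. Tourin, {\em Commutation properties of semigroups
for first--order Hamilton--Jacobi equations and application to multi--time
equations}, Indiana Univ. Math. J. 50 (2001), 1523--1544.

\bibitem{Be} P. Bernard, {\em Existence of $C^{1,1}$ critical sub--solutions of
the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup.
(4) 40 (2007), 445--452.

\bibitem{CL} X. Cui and J. Li, {\em On commuting Tonelli Hamiltonians: autonomous
case}, arXiv:0911.3471.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, {\em
Convergence of the solutions of the discounted equation}, arXiv:1408.6712
(the version to which section numbers refer); Invent. Math. 206 (2016), 29--55.

\bibitem{DS} A. Davini and A. Siconolfi, {\em A generalized dynamical approach to
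the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math.
Anal. 38 (2006), 478--502.

\bibitem{DZ} A. Davini and M. Zavidovique, {\em Weak KAM theoretic aspects for
nonregular commuting Hamiltonians}, arXiv:1102.2334; Discrete Contin. Dyn. Syst.
Ser. B 18 (2013), 57--94.

\bibitem{DeM} R. DeMarr, {\em Common fixed points for commuting contraction
mappings}, Pacific J. Math. 13 (1963), 1139--1141.

\bibitem{Fa97} A. Fathi, {\em Th\'eor\`eme KAM faible et th\'eorie de Mather sur
les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997),
1043--1046.

\bibitem{Fa12} A. Fathi, {\em Weak KAM from a PDE point of view: viscosity
solutions of the Hamilton--Jacobi equation and Aubry set}, Proc. Roy. Soc.
Edinburgh Sect. A 142 (2012), 1193--1236.

\bibitem{FS} A. Fathi and A. Siconolfi, {\em PDE aspects of Aubry--Mather theory
for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22
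(2005), 185--228.

\bibitem{Is87} H. Ishii, {\em A simple, direct proof of uniqueness for solutions
of the Hamilton--Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. 100
(1987), 247--251.

\bibitem{Is08} H. Ishii, {\em Asymptotic solutions for large time of
Hamilton--Jacobi equations in Euclidean $n$ space}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire 25 (2008), 231--266.

\bibitem{Jin} G. Jin, {\em Commutation properties of semi--groups for contact type
Hamilton--Jacobi equation}, arXiv:2603.19650.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, {\em
Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{LR} P.-L. Lions and J.-C. Rochet, {\em Hopf formula and multitime
Hamilton--Jacobi equations}, Proc. Amer. Math. Soc. 96 (1986), 79--84.

\bibitem{Mather} J. N. Mather, {\em Action minimizing invariant measures for
positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.

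\bibitem{Za} M. Zavidovique, {\em Weak KAM for commuting Hamiltonians},
Nonlinearity 23 (2010), 793--808.

\end{thebibliography}

\end{document}
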